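\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}

\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\F{\mathbb{F}}
\newcommand\Li{\mathcal{L}}

\title{Small consistent sets of lines with any number of colors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that for all $m>k\ge2$ there are $k$-consistent sets of lines with $m$ colors in which no $k+1$ colors meet, and that the $m$ color classes can be made concurrent at any prescribed distinct points. The smallest such sets in a grid have $\binom{m-1}{k-1}^{(1+o(1))m}$ lines per color. For $m=k+1$, the case studied by Bukh, Goaoc, Hubard and Trager, we lower their bound $2^{k^2-k-1}$ to $(2+o(1))^kk^k$. When $k$ is a prime power, the exact minimum in a grid is $(k-1)k^{k-1}$. In fixed dimension, polynomially many lines in $k$ suffice.
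\end{abstract}

\section{Introduction}

A silhouette in a photograph determines a set of lines through the pinhole of the camera. Several silhouettes can come from one object only if each of these lines contains a point that is seen inside all of the silhouettes. Trager, Hebert and Ponce~\cite{THP} proved that, under a convexity assumption, it is enough to test this for three photographs at a time. Bukh, Goaoc, Hubard and Trager~\cite{BGHT} showed that without convexity, $k+1$ photographs may agree $k$ at a time and yet have no point in common. Here we ask whether this persists when there are more photographs, and how many lines it takes.

\subparagraph{Problem statement.}
We use the terminology of~\cite{BGHT}. Let $\Li=\Li_1\cup\dots\cup\Li_m$ be a finite set of distinct lines in $\R^d$, where the lines of $\Li_i$ have color $i$. For $S\subset[m]=\{1,\dots,m\}$, an \emph{$S$-incidence} occurs at a point if a line of each color of $S$ passes through it. We also call it an \emph{$|S|$-incidence}. The set $\Li$ is \emph{$k$-consistent} if, whenever $|S|=k$, each line with color in $S$ takes part in an $S$-incidence.

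\begin{definition}
Let $2\le k<m$. An \emph{$(m,k)$-configuration} is a nonempty $k$-consistent set of lines with $m$ colors that has no $(k+1)$-incidence.
\end{definition}

\begin{problem}\label{pb}
For which $m$ and $k$ do $(m,k)$-configurations exist, and how few lines can they have?
\end{problem}

\subparagraph{Setting.}
A color class is \emph{concurrent} if its lines share a point, its \emph{center}, which may be at infinity. A configuration is \emph{grid-like} if it lies in $\R^m$ and its lines of color $i$ are parallel to the $i$th axis. Both general constructions of~\cite{BGHT} are projective images of grid-like configurations. We let $N(m,k)$ be the least $N$ such that some grid-like $(m,k)$-configuration has at most $N$ lines of each color. Throughout,
\[ D=\binom{m-1}{k-1}. \]
Every line of an $(m,k)$-configuration carries $D$ distinct $k$-incidences, one for each $k$-set containing its color.

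\subsection{Results}

The main theorems of~\cite{BGHT} give $(k+1,k)$-configurations with concurrent classes. Their explicit construction shows that $N(k+1,k)\le2^{k^2-k-1}$. We are not aware of any later improvement, or of a construction for general $m$.

\subparagraph{Any number of colors.}
We construct $(m,k)$-configurations for all $m>k\ge2$, in every dimension $d\ge2$ and with arbitrary distinct centers (Theorem~\ref{t:exist}). So no number of cameras, and no placement of them, makes $k$-consistency force a $(k+1)$-incidence. We then determine the size of the smallest grid-like examples up to a factor $1+o(1)$ in the exponent, uniformly in $k$ (Theorem~\ref{t:main}):
\[ N(m,k)=\binom{m-1}{k-1}^{(1+o(1))m}\qquad\text{as } m\to\infty. \]

\subparagraph{The case of $k+1$ colors.}
Here we prove (Theorem~\ref{t:exact}) that
\[ (k-1)k^{k-1}\le N(k+1,k)\le(2+o(1))^kk^k. \]
The lower bound is attained if and only if there is a perfect single-error-correcting code of length $k+1$ over $k$ symbols, and in particular whenever $k$ is a prime power. For $k=3$ and $k=4$, the optimal grid-like examples thus have $18$ and $192$ lines per color, where those of~\cite{BGHT} have $32$ and $2048$. We also find that $N(m,2)=(m-1)!$.

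\subparagraph{Beyond grids.}
Up to a factor $k$, the lower bound for $k+1$ colors holds for all configurations with concurrent classes and no flat incidence (Corollary~\ref{c:flat}). If flat incidences are allowed, far fewer lines are needed: for parallel classes with directions in general position in $\R^d$, the minimum is $k^{\Theta(d)}$ (Theorem~\ref{t:dim}). In particular it is polynomial in $k$ in $\R^3$.

\subsection{Related work}

\subparagraph{Discrete geometry.}
The idea of selecting axis-parallel lines from a grid by linear conditions, and then projecting, is due to~\cite{BGHT}. That paper also adapts the joints argument of Guth and Katz~\cite{GK} to show that a $(k+1,k)$-configuration in $\R^k$ with no flat incidence has at least $4^{k-o(k)}$ lines. That bound does not assume concurrent classes. Ours does, and it comes from an elementary slicing argument.

\subparagraph{Codes and distributed computing.}
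A grid-like configuration can be read as a strategy in a hat game, where player $i$ sees all coordinates of a grid point except the $i$th. Our use of perfect codes is borrowed from the solution of Ebert's hat problem, see~\cite{LS}. Section~\ref{s:alg} uses polynomial interpolation much as Shamir's secret sharing does~\cite{Sh}. Lemma~\ref{l:labels} is inspired by bounded time-stamp systems~\cite{IL,LV}, in which labels from a finite set reveal which process wrote last. We need a version that tolerates changes to a few labels, and we prove it from scratch.

\section{Algebraic construction}\label{s:alg}

We begin with the existence part of Problem~\ref{pb}.

\begin{theorem}\label{t:exist}
For all $m>k\ge2$ we have $N(m,k)\le(2m)^{(k-1)(m-1)}$. For every $d\ge2$ and all distinct points $c_1,\dots,c_m\in\R^d$, there is an $(m,k)$-configuration in $\R^d$ with at most $N(m,k)$ lines of each color, whose lines of color $i$ pass through $c_i$.
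\end{theorem}

\subparagraph{Grids.}
Let $X=X_1\times\dots\times X_m$, where the $X_i$ are finite sets that we identify with subsets of $\R$. We specify a set of axis-parallel lines of this grid by giving, for each $x\in X$, the set $M(x)\subset[m]$ of colors of the selected lines through $x$. Grid lines of different colors can only meet in $X$. Hence a map $M$ that is not identically empty defines a grid-like $(m,k)$-configuration provided that:
\begin{itemize}
\item[(G1)] whether $i\in M(x)$ does not depend on $x_i$;
\item[(G2)] $|M(x)|\le k$ for every $x$;
\item[(G3)] if $i\in M(x)$ and $S\ni i$ is a $k$-set, then $x_i$ can be changed so that $S\subset M(x)$.
\end{itemize}
There are then at most $|X|/|X_i|$ lines of color $i$.

\subparagraph{Construction.}
Take a prime $q$ with $m\le q\le2m$ and distinct $a_1,\dots,a_m\in\F_q$. Let every $X_i$ be the space of polynomials in $\F_q[z]$ of degree at most $k-2$. For $x\in X$ put
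\[ f_x(z)=z^k+\sum_{i=1}^m(z-a_i)\,x_i(z),\qquad M(x)=\{i: f_x(a_i)=0\}. \]
The value $f_x(a_i)$ does not involve $x_i$, which gives (G1). A suitable $x_2$ makes $f_x(a_1)=0$, so $M$ is not identically empty. There are at most $q^{(k-1)(m-1)}$ lines of each color.

\subparagraph{No $(k+1)$-incidence.}
The polynomial $f_x$ is monic of degree $k$, so it has at most $k$ roots.

\subparagraph{$k$-consistency.}
Let $i\in M(x)\cap S$ with $|S|=k$, and put $g=\prod_{j\in S}(z-a_j)$. Then $g-f_x$ has degree at most $k-1$ and vanishes at $a_i$. It therefore equals $(z-a_i)h$ for some $h\in X_i$. Replacing $x_i$ by $x_i+h$ turns $f_x$ into $g$, which gives (G3).

\subparagraph{Placing the centers.}
We show that every grid-like configuration, on a grid $X$, can be realized with centers $c_1,\dots,c_m$. Choose the origin of $\R^d$ so that the vectors $c_i$ are pairwise linearly independent. Take small generic reals $\theta_{r,v}$, for $r\in[m]$ and $v\in X_r$, and put
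\[ P(x)=\sum_r\theta_{r,x_r}c_r,\qquad e(x)=1+\sum_r\theta_{r,x_r}. \]
The line through $c_i$ and $P(x)/e(x)$ does not depend on $x_i$, as one sees in homogeneous coordinates. We assign it to the grid line of color $i$ through $x$. This preserves all incidences.

We claim that the new lines are distinct, and that three of them with distinct colors are concurrent only if their grid lines are. Since $k+1\ge3$, it then follows that no $(k+1)$-incidence is created. By applying a linear map to $\R^2$ that keeps the $c_i$ pairwise independent, it suffices to prove the claim for $d=2$.

Lines of different colors are close to different lines $\R c_i$, so they are distinct. The lines of color $i$ assigned to $x$ and $x'$ coincide when a polynomial in $\theta$ with linear part $\det(c_i,P(x)-P(x'))$ vanishes. This linear part is nonzero unless the two grid lines coincide.

Now take a set $A$ of three colors and, for each $a\in A$, the line of color $a$ assigned to some $x^a\in X$. Its equation in $y$ is
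\[ \det\bigl(e(x^a)c_a-P(x^a),\,y\bigr)=\det\bigl(c_a,P(x^a)\bigr). \]
If the three lines are concurrent, the $3\times3$ determinant of these equations vanishes. By genericity it vanishes identically in $\theta$. Its linear part is $\sum_{a\in A}\alpha_a\det(c_a,P(x^a))$, where the $\alpha_a$ are nonzero and $\sum_a\alpha_ac_a=0$. The coefficient of $\theta_{r,v}$ in it is the sum of the numbers $\alpha_a\det(c_a,c_r)$ over those $a\in A\setminus\{r\}$ with $x^a_r=v$. As $a$ ranges over all of $A\setminus\{r\}$, these are two or three nonzero numbers with sum zero, so no nonempty proper subfamily has sum zero. Hence, for each $r$, the coordinates $x^a_r$ with $a\in A\setminus\{r\}$ all agree. This says that the three grid lines are concurrent, and completes the proof of Theorem~\ref{t:exist}.

\section{Constructions with a leader}\label{s:leader}

The previous construction is economical only when $k$ is small. We now give two others. In both, a color can take the lead by changing its own coordinate, and the other colors can recognize the leader without looking at theirs.

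\begin{lemma}\label{l:labels}
For every $b\ge2$ there are a set $\Xi$ with $|\Xi|\le16b^{12}$ and subsets $E_1,\dots,E_b$ of $\Xi^b$ with the following properties.
\begin{itemize}
\item[(i)] For every $j$, any $\xi\in\Xi^b$ can be brought into $E_j$ by changing only $\xi_j$.
\item[(ii)] If $\xi\in E_j$ and $\xi'\in E_{j'}$ agree at positions $j$ and $j'$, and differ in at most two positions, then $j=j'$.
\end{itemize}
\end{lemma}

\begin{proof}
Take a prime $p$ with $b^3\le p\le2b^3$. Any three of the vectors $v_l=(1,l,l^2)\in\F_p^3$, $l\in[b]$, are linearly independent. Let $\Xi=\F_p\times\F_p^3$, write $\xi_l=(t_l,h_l)$, and put $\sigma(\xi)=\sum_lt_lv_l$. Let $E_j$ consist of those $\xi$ such that $h_j=\sigma(\xi)$ and, for each $l\ne j$, the vector $h_l-\sigma(\xi)$ is not in the span of any set of at most two vectors $v_a$ with $a\ne j$.

When $t_j$ varies, $h_l-\sigma(\xi)$ moves in the direction $v_j$, which lies in none of these spans. So each choice of $l$ and of a span excludes at most one value of $t_j$. At most $(b-1)b^2<p$ values are excluded in all. Choosing another value and then setting $h_j=\sigma(\xi)$ proves (i).

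In (ii) we have $h_{j'}-\sigma(\xi)=\sigma(\xi')-\sigma(\xi)$, which is a combination of at most two vectors $v_a$ with $a\ne j$. If $j'\ne j$, this contradicts $\xi\in E_j$.
\end{proof}

\subsection{Every color may lead}

\begin{theorem}\label{t:all}
For all $m>k\ge3$ we have $N(m,k)\le(16m^{12}D)^{m-1}$.
\end{theorem}

\subparagraph{Construction.}
Apply Lemma~\ref{l:labels} with $b=m$. Let $X_j$ be the set of pairs $x_j=(\xi_j,S_j)$, where $\xi_j\in\Xi$ and $S_j\subset[m]$ is a $k$-set containing $j$. Thus $|X_j|\le16m^{12}D$. Call $j\ne i$ a \emph{sponsor} of $i$ at $x$ if $i\in S_j$ and $\xi=(\xi_1,\dots,\xi_m)$ can be brought into $E_j$ by changing only $\xi_i$. Let $M(x)$ be the set of colors that have a sponsor at $x$. Then (G1) holds. By (i), $M$ is not identically empty.

\subparagraph{No $(k+1)$-incidence.}
Fix $x$ and choose a sponsor $j(i)$ for each $i\in M(x)$. For $i,i'\in M(x)$, we get an element of $E_{j(i)}$ and an element of $E_{j(i')}$ that can differ only at positions $i$ and $i'$. No color sponsors itself, so (ii) yields
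\begin{equation}\label{e:pair}
j(i)\ne j(i')\quad\Longrightarrow\quad j(i)=i'\ \text{ or }\ j(i')=i.
\end{equation}
Suppose first that the chosen sponsors are all distinct, and let $n=|M(x)|$. By~\eqref{e:pair}, every pair in $M(x)$ has the form $\{i,j(i)\}$. So $\binom n2\le n$, and $n\le3\le k$.

Otherwise $j(i_1)=j(i_2)=j$ for some $i_1\ne i_2$. If some $i\in M(x)$ had both $i\ne j$ and $j(i)\ne j$, then~\eqref{e:pair} would give both $j(i)=i_1$ and $j(i)=i_2$. So every color of $M(x)$ is either $j$ or sponsored by $j$. Hence $M(x)\subset S_j$, and (G2) holds.

\subparagraph{$k$-consistency.}
Let $i\in M(x)\cap S$ with $|S|=k$. Set $S_i=S$, and use (i) to change $\xi_i$ so that $\xi\in E_i$. Now $i$ sponsors every other color of $S$, and $i$ remains in $M(x)$ by (G1). This gives (G3) and proves Theorem~\ref{t:all}.

\subsection{Only a few colors may lead}

When $m-k$ is small, the factor $m^{12}$ is not negligible compared with $D$. We then restrict the labels to a few colors.

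\begin{theorem}\label{t:few}
Let $s=m-k\ge1$ and $b=2s+2$. If $m\ge3s+2$ and $q\ge m$ is prime, then
\[ N(m,k)\le(2q^s)^m\,\bigl(16b^{12}q^{s+1}\bigr)^b. \]
\end{theorem}

The plan is to let the roots of a polynomial of degree at most $s$ name the $s$ colors missing at a point. When it has too few roots, some special colors withdraw instead. The leader tells them when to do so.

\subparagraph{Construction.}
Call the colors in $[b]$ \emph{special}, and the other $m-b\ge s$ colors \emph{regular}. Split the special colors into two teams $B_0$ and $B_1$ of size $s+1$. Take $\Xi$ and $E_1,\dots,E_b$ from Lemma~\ref{l:labels}, and put $a_i=i\in\F_q$. Let $V_r$ be the space of polynomials in $\F_q[z]$ of degree at most $r$. The coordinates are
\begin{align*}
x_i&=(g_i,\varepsilon_i)\in V_{s-1}\times\Z/2\Z&&\text{for regular }i,\\
x_i&=(g_i,\xi_i,\varphi_i)\in V_{s-1}\times\Xi\times V_s&&\text{for special }i.
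\end{align*}
The size of $X$ is at most the bound in the theorem. For $x\in X$ put
\[ f_x=\sum_{i=1}^m(z-a_i)g_i,\qquad f^*_x=\sum_{i=1}^b(z-a_i)g_i,\qquad\varepsilon(x)=\sum_{i>b}\varepsilon_i. \]
Say that $x$ is \emph{led by} the special color $j$ if $\xi\in E_j$ and $\varphi_j=f^*_x$. This depends only on the special coordinates. Say that $x$ is \emph{full} if $f_x$ vanishes at $s$ or more of the points $a_1,\dots,a_m$.

We put $i\in M(x)$ if $f_x(a_i)\ne0$ and one of the following holds:
\begin{itemize}
\item[(a)] $i$ is regular, and $x$ is led by some color;
\item[(b)] $i\in B_{\varepsilon(x)}$;
\item[(c)] $i$ is special, and every point of the grid line through $x$ in direction $i$ that is led by a color other than $i$ is full.
\end{itemize}
For a given $i$, neither $f_x(a_i)$ nor any of these conditions depends on $x_i$, so (G1) holds. We can choose $g_1,\dots,g_m$ with $f_x(a_m)\ne0$, and then $\xi_1$ and $\varphi_1$ so that $x$ is led by $1$. Hence $M$ is not identically empty.

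\subparagraph{No $(k+1)$-incidence.}
We must show that at least $s$ colors are missing from $M(x)$. If $x$ is full, the roots of $f_x$ provide them. If $x$ has no leader, all regular colors are missing. Otherwise $x$ is led by some $j$ and is not full. Then (b) and (c) fail for all colors of $B_{1-\varepsilon(x)}\setminus\{j\}$, and there are at least $s$ of these.

\subparagraph{$k$-consistency.}
We first claim that \emph{if $x$ is full and led by $j$, then every special color $l\ne j$ satisfies \textup{(c)}}. Indeed, let $x'$ differ from $x$ only in coordinate $l$, and be led by $j'\ne l$. By (ii), $j'=j$. So $f^*_{x'}=\varphi_j=f^*_x$. The regular coordinates of $x$ and $x'$ agree, so $f_{x'}=f_x$ and $x'$ is full. This proves the claim.

Now let $i\in M(x)\cap S$ with $|S|=k$. Put $g=\lambda\prod_{l\notin S}(z-a_l)$, where $\lambda\ne0$ is chosen so that $g(a_i)=f_x(a_i)$. Then $g-f_x\in(z-a_i)V_{s-1}$, so we can change $g_i$ to obtain $f_x=g$. After this, $x$ is full and $f_x(a_l)\ne0$ for all $l\in S$. There are two cases.
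\begin{itemize}
\item If $i$ is regular, then $x$ is still led by some $j$. Change $\varepsilon_i$ so that $j\in B_{\varepsilon(x)}$. The regular colors satisfy (a), the color $j$ satisfies (b), and the other special colors satisfy (c) by the claim.
\item If $i$ is special, change $\xi_i$ and $\varphi_i$ so that $x$ is led by $i$. The regular colors satisfy (a), the special colors other than $i$ satisfy (c) by the claim, and $i\in M(x)$ by (G1).
\end{itemize}
In both cases $S\subset M(x)$. This gives (G3) and proves Theorem~\ref{t:few}.

\section{Restrictions on concurrent classes}\label{s:lower}

We turn to lower bounds. In this section, flats are taken in the projective closure of $\R^d$. Put $Q_1=1$ and
\[ Q_r=\prod_{t=2}^r\left(D-\binom{m-t}{k-1}\right)\qquad(2\le r\le m). \]
For $m=k+1$ and $r\ge2$, this is $Q_r=(k-1)k^{r-2}$.

\begin{proposition}\label{p:slice}
Let $\Li$ be an $(m,k)$-configuration, and let $I$ be a set of colors whose classes are concurrent, with projectively independent centers $c_i$. Suppose that the flat $Z$ spanned by these centers contains no line with color in $I$. Then $|\Li_i|\ge Q_{|I|}$ for every $i\in I$.
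\end{proposition}

\begin{proof}
For a nonempty $J\subset I$, a \emph{$J$-slice} is a flat spanned by the centers $c_j$, $j\in J$, and one point outside $Z$. It meets $Z$ exactly in the span of these centers, and two distinct $J$-slices have no common point outside $Z$. Call a $J$-slice \emph{occupied} if it contains a line of $\Li$ with color in $J$. We prove by induction on $r=|J|$ that
\begin{equation}\label{e:slice}
\text{an occupied $J$-slice contains at least $Q_r$ lines of each color of $J$.}
\end{equation}
The proposition is the case $J=I$. The case $r=1$ is trivial, so let $r\ge2$ and let $F$ be an occupied $J$-slice.

A line of color $j\in I$ meets $Z$ only in $c_j$. Hence two lines with different colors of $I$ can meet only outside $Z$. Also, a line of color $j\in J$ through a point of $F\setminus Z$ lies in $F$. As $k\ge2$, every line meets lines of all other colors, and so $F$ contains lines of every color of $J$.

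Fix $i\in J$. Choose $j\in J\setminus\{i\}$ and a line $\ell\subset F$ of color $j$, and put $J'=J\setminus\{j\}$. There are $D-\binom{m-r}{k-1}$ sets $S$ of $k$ colors that contain $j$ and meet $J'$. For each of them, pick an $S$-incidence $p_S$ on $\ell$. The points $p_S$ lie outside $Z$, and they are distinct because there is no $(k+1)$-incidence. The $J'$-slice through $p_S$ is occupied and is contained in $F$. These slices are distinct, since a slice containing two points of $\ell$ would contain $c_j$, which is not in the span of the centers of $J'$. By induction each of them contains at least $Q_{r-1}$ lines of color $i$, and no line is counted twice. This proves~\eqref{e:slice}.
\end{proof}

\subparagraph{Number of lines.}
We can now compare the constructions with the lower bound.

\begin{theorem}\label{t:main}
For all $m>k\ge2$, every color class of a grid-like $(m,k)$-configuration has at least $Q_m\ge(D/e)^{m-1}$ lines. Moreover, uniformly in $k$,
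\[ \log N(m,k)=\left(1+O\left(\frac{\log\log m}{\log m}\right)\right)m\log\binom{m-1}{k-1}. \]
\end{theorem}

\begin{proof}
Apply Proposition~\ref{p:slice} with $I=[m]$ and $Z$ the hyperplane at infinity. For $0\le t\le m-2$ we have $\binom t{k-1}\le\frac t{m-1}D$. Therefore
\[ Q_m\ge D^{m-1}\frac{(m-1)!}{(m-1)^{m-1}}\ge(D/e)^{m-1}. \]
Since $D\ge m-1$, this gives the asymptotic lower bound.

For the upper bound, let $m$ be large, and put $s=m-k$ and $L=\lceil\log m\rceil$. Note that $D=\binom{m-1}s$.
\begin{itemize}
\item If $k\le L$, then $\log D\ge(k-1)\log\frac{m-1}L$. Theorem~\ref{t:exist} gives $\log N(m,k)\le m(k-1)\log(2m)$.
\item If $s\le L$, then $\log D\ge s\log\frac{m-1}L$. Theorem~\ref{t:few}, with $q\le2m$, gives $\log N(m,k)\le ms\log(4m)+O(s^2\log m)$.
\item If $k>L$ and $s>L$, then $\log D\ge L\log\frac{m-1}L=\Omega(\log^2m)$. Theorem~\ref{t:all} gives $\log N(m,k)\le m(\log D+O(\log m))$.
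\end{itemize}
In each case the stated estimate follows.
\end{proof}

\subparagraph{Non-flat incidences.}
As in~\cite{BGHT}, a $k$-incidence in $\R^d$ with $d\ge k$ is \emph{flat} if its lines lie in an affine subspace of dimension $k-1$. Grid-like configurations have no flat incidence. Thus Theorem~\ref{t:exact} below shows that the next bound is sharp up to a factor $k$ when $k$ is a prime power.

\begin{corollary}\label{c:flat}
Let $d\ge k\ge3$. A $(k+1,k)$-configuration in $\R^d$ with concurrent classes and no flat $k$-incidence has at least $(k-1)k^{k-2}$ lines of each color.
\end{corollary}

\begin{proof}
Suppose that a line $\ell$ of color $j$ contains the center $c_i$ of another color. Then lines of color $i$ meet $\ell$ only at $c_i$. As $k\ge3$, every color occurs together with $i$ in some incidence on $\ell$. So all colors meet at $c_i$, which is impossible. In particular, no $k$-incidence occurs at a center.

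Let $I$ be any set of $k$ colors, and let $\ell$ be a line with color in $I$. It has an $I$-incidence at some point $p$, and the lines of the configuration through $p$ are exactly the lines $pc_i$ with $i\in I$. This incidence is not flat, so $p$ and these $k$ centers are projectively independent. Hence the centers are independent and their span does not contain $\ell$. Proposition~\ref{p:slice} gives the bound $Q_k$.
\end{proof}

\section{Constructions with the fewest lines}

\subsection{Exact values}

\begin{proposition}
For all $m\ge3$ we have $N(m,2)=(m-1)!$.
\end{proposition}

\begin{proof}
For $k=2$ we have $Q_m=(m-1)!$. Conversely, let $X=[m-1]^m$, and put $i\in M(x)$ if the coordinates $x_r$, $r\ne i$, are pairwise distinct. This selects $(m-1)!$ lines of each color. If $i\in M(x)$, then $x_i=x_j$ for exactly one $j\ne i$, and $M(x)=\{i,j\}$. Every $j\ne i$ arises in this way from some value of $x_i$.
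\end{proof}

By a \emph{perfect code} in $[k]^{k+1}$ we mean a set $C$ such that every word is within Hamming distance $1$ of exactly one word of $C$. Balls of radius $1$ have $k^2$ elements. So an equivalent condition is that $|C|=k^{k-1}$ and distinct words of $C$ are at distance at least $3$. If $k$ is a prime power, an example is the Hamming code $\{x\in\F_k^{k+1}:\sum x_iv_i=0\}$, where the $v_i$ represent the $k+1$ directions of $\F_k^2$.

\begin{theorem}\label{t:exact}
We have
\[ (k-1)k^{k-1}\le N(k+1,k)\le(2+o(1))^kk^k, \]
where the first inequality holds for all $k\ge2$. It is an equality if and only if $[k]^{k+1}$ contains a perfect code. In particular, it is an equality for every prime power $k$.
\end{theorem}

\begin{proof}
The lower bound is $Q_{k+1}$. The upper bound is Theorem~\ref{t:few} with $s=1$ and a prime $q=(1+o(1))k$, which exists by the prime number theorem.

Let $C$ be a perfect code, and select all lines of the grid $[k]^{k+1}$ that avoid $C$. A grid line contains at most one codeword, so each color has $k^k-k^{k-1}$ lines. No selected line passes through a codeword. Any other point is at distance $1$ from exactly one codeword, so exactly one color is missing there. This gives (G2). Now take a selected line of color $i$. If two of its points missed the same color $j$, their neighboring codewords would be distinct and would differ only in coordinates $i$ and $j$. So its $k$ points miss $k$ different colors, and these are all the colors other than $i$. This gives (G3).

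Conversely, suppose that $\Li$ is grid-like with exactly $(k-1)k^{k-1}$ lines of each color. Let $Y_j$ be the set of values $v$ such that the hyperplane $x_j=v$ contains a line of $\Li$. By~\eqref{e:slice}, each such hyperplane contains at least $(k-1)k^{k-2}$ lines of every color other than $j$. So $|Y_j|\le k$. On the other hand, a line of color $j$ carries $k$ distinct $k$-incidences, and their $j$th coordinates lie in $Y_j$. Hence $|Y_j|=k$, and $\Li$ consists of lines of the grid $Y=Y_1\times\dots\times Y_{k+1}$. Moreover, all $k$ grid points of each line are $k$-incidences, one missing each of the other colors. Let $C$ be the set of points of $Y$ that lie on no line of $\Li$.

Consider one of the $k^{k-1}$ planes of $Y$ parallel to the axes $i$ and $j$. If it contains a line of color $i$, then it contains a line of color $j$, and some grid point of the latter misses color $i$. So the plane contains at most $k-1$ lines of color $i$. Since $|\Li_i|=(k-1)k^{k-1}$, it contains exactly $k-1$ of them, and likewise $k-1$ lines of color $j$. Exactly one of its grid points therefore misses both colors. That point is not a $k$-incidence, so it is in $C$, and no other point of the plane is. Thus every axis-parallel plane of $Y$ contains exactly one point of $C$. It follows that $|C|=k^{k-1}$ and that $C$ has minimum distance at least $3$.
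\end{proof}

There is no perfect code in $[6]^7$, since it would yield two orthogonal Latin squares of order $6$~\cite{GP}. So the lower bound is not attained for $k=6$. It is conjectured that perfect single-error-correcting codes do not exist over any alphabet whose size is not a prime power, see~\cite{Po}. By Theorem~\ref{t:exact}, a determination of $N(k+1,k)$ for all $k$ would settle that conjecture for length $k+1$.

\subsection{Low dimensions}

For $2\le d\le k+1$, consider the $(k+1,k)$-configurations in $\R^d$ in which each class consists of parallel lines, and any $d$ of the $k+1$ directions are linearly independent. Let $N_d(k)$ be the least $N$ such that one of them has at most $N$ lines of each color.

\begin{theorem}\label{t:dim}
There is an absolute constant $K$ such that, for all $k\ge2$ and $2\le d\le k+1$,
\[ (k-1)k^{d-2}\le N_d(k)\le k^{Kd}. \]
\end{theorem}

\begin{proof}
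The lower bound is Proposition~\ref{p:slice} applied to $d$ of the colors.

For the upper bound, it suffices to find a configuration of this size in any dimension, with parallel classes any $d$ of whose directions are independent. A generic linear projection to $\R^d$ keeps these directions independent and creates no concurrence among three lines of distinct colors.\footnote{Take three lines that are pairwise non-parallel and not concurrent. If two of them meet, a generic projection keeps their common point off the third. If they are pairwise skew, they remain so under a generic projection to dimension at least $3$. In $\R^3$, the directions of their common transversals form only a curve, which the kernel of a generic projection to $\R^2$ avoids.} For $k\le3$ any grid-like configuration will do, so let $k\ge4$.

Take the configuration of Theorem~\ref{t:few} with $s=1$, $m=k+1$ and $m\le q\le2m$. The special colors are $1,2,3,4$. For regular $i$, identify $X_i=\F_q\times\Z/2\Z$ with $\Z/2q\Z$, and represent it by $\{0,\dots,2q-1\}$. For special $i$, identify $X_i$ with $\{1,\dots,|X_i|\}$, where $|X_i|=O(q^3)$. The regular coordinates enter the definition of $M$ only through $\sum_{i>4}(z-i)g_i$ and $\varepsilon(x)$. Hence $M(x)$ depends only on the \emph{signature}
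\[ \Bigl(\,\sum_{i>4}x_i\bmod2q,\ \ \sum_{i>4}ix_i\bmod2q,\ \ x_1,x_2,x_3,x_4\Bigr). \]

Let $w_i\in\{0,\dots,q-1\}^d$ be the reduction of $(1,i,\dots,i^{d-1})$ modulo $q$. Any $d$ of the $w_i$ are independent modulo $q$, and so also over $\R$. With $e_1,\dots,e_4$ the standard basis of $\Z^4$, define vectors of $\Z^2\times\Z^4\times\Z^d$ by
\[ u_i=(0,0,e_i,w_i)\quad\text{for } i\le4,\qquad u_i=(1,i,\mathbf 0,w_i)\quad\text{for } i>4. \]
Let $\Li'$ be the image of the configuration under the linear map $\pi(x)=\sum_ix_iu_i$, where lines with the same image are identified. It is $k$-consistent, and any $d$ of its directions are independent. Each of its lines meets $\pi(X)$, which is a set of integer points in a cube of side $O(k^5)$ in $\R^{d+6}$. So $\Li'$ has $k^{O(d)}$ lines of each color.

Suppose that a point $y$ lies on lines of $\Li'$ of all colors. For each $i$, write $y=\pi(x^i)+\tau_iu_i$ with $x^i\in X$ and $i\in M(x^i)$. The regular color $m$ shows that $y_{2+j}\in X_j$ for $j\le4$. Let $x\in X$ be obtained from $x^1$ by replacing its first coordinate by $y_3$. Then $y=\pi(x)$. In particular $y$ is an integer point, and so every $\tau_i$ is an integer.

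Now add $\tau_i$ to the $i$th coordinate of $x^i$, working modulo $2q$ if $i$ is regular. The result is a point of $X$ on the same grid line, and it has the same signature as $x$. So $i\in M(x)$ for every $i$, contradicting (G2).
\end{proof}

\subparagraph{What remains open.}
When $k$ is not a prime power, the bounds of Theorem~\ref{t:exact} differ by a factor $(2+o(1))^k$. For general $m$, we do not know whether $N(m,k)^{1/m}=O(D)$ uniformly in $k$. Our proofs give this when $k$ or $m-k$ is bounded. We have not determined the best exponent in Theorem~\ref{t:dim}. Finally, our lower bounds need concurrent classes. Without that assumption, the smallest $(k+1,k)$-configuration in $\R^k$ with no flat incidence has at least $4^{k-o(k)}$ lines by~\cite{BGHT}, and at most $k^{k+o(k)}$ lines by a generic projection of our examples.

\end{document}
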